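\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\renewcommand\O{\mathcal O}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\Dv{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\V{\mathcal V}
\newcommand\cF{\mathcal F}
\newcommand\cA{\mathcal A}
\newcommand\HH{\mathrm H}
\newcommand\Fil{\mathrm F}
\newcommand\B{\mathsf B}
\newcommand\D{\mathsf D}
\newcommand\ff{\mathfrak f}
\newcommand\fc{\mathfrak c}
\newcommand\fg{\mathfrak g}
\newcommand\gr{\mathrm{gr}}
\newcommand\dR{\mathrm{dR}}
\newcommand\cris{\mathrm{cris}}
\newcommand\et{\mathrm{\acute et}}
\newcommand\glob{\mathrm{glob}}
\newcommand\loc{\mathrm{loc}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\MIC{\mathbf{MIC}^{\mathrm{un}}(X,D)}

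\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorema}{Theorem}
\renewcommand\thetheorema{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The effective Chabauty--Kim method without Selmer schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Betts's effective Chabauty--Kim theorem for $S$-integral points on hyperbolic curves. Selmer schemes are replaced by a filtration on the functions on a finite set of points, and zeroes are counted with a single Wronskian. The resulting bound on the number of points is stronger than the original one.
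\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Faltings proved that a smooth projective curve $X/\Q$ of genus $g\geq2$ has finitely many rational points. When the $p$-adic approach to this theorem applies, it also bounds their number. Coleman obtained such a bound from Chabauty's method \cite{Col85}, and Balakrishnan and Dogra obtained one from the quadratic case of Kim's non-abelian method \cite{BD19,Kim09}. Betts then did the same for every quotient of the unipotent fundamental group \cite{Bet23}. His theorem is the basis of the conditional bounds for arbitrary curves in \cite{BCL22}.

Betts's proof constructs local and global Selmer schemes in a category of filtered affine schemes, controls the bad primes through the theory of \cite{BeD19}, and builds a tower of differential operators in order to count zeroes. In this paper we prove his theorem without these three constructions.
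\smallskip

Fix $b\in X(\Q)$, a prime $p$ of good reduction, and a $G_\Q$-equivariant quotient $U$, possibly infinite-dimensional, of the $\Q_p$-pro-unipotent \'etale fundamental group of $X_{\overline\Q}$ at $b$. Let $V_1,V_2,\dots$ be the graded pieces of its descending central series. Define integers $c_i^\glob$ and $c_i^\loc$ by
\[
\sum_ic_i^\glob t^i=\prod_{n\geq1}(1-t^n)^{-\dim\HH^1_f(G_\Q,V_n)},\qquad
\sum_ic_i^\loc t^i=\prod_{n\geq1}(1-t^n)^{-\dim\HH^1_f(G_p,V_n)},
\]
and let $C_m^\glob$ and $C_m^\loc$ be their sums over $0\leq i\leq m$. Let $n_\ell$ be the number of components of the fibre at $\ell$ of the minimal regular model. The \emph{reduction type} of a rational point records which component it meets at each $\ell$.

\begin{theorema}[Betts]\label{thm:A}
Let $m\geq1$ satisfy $C_m^\glob<C_m^\loc$. Then for each reduction type, some non-zero Coleman function of weight at most $m$ vanishes at all rational points of that type.
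\end{theorema}

To state the resulting bound, put
\[
\mu_p=\frac{p-1}{p-2},\quad\kappa_p=1+\frac{p-1}{(p-2)\log p}\quad(p\neq2),\qquad\mu_2=4,\quad\kappa_2=2+\frac2{\log2}.
\]

\begin{theorema}\label{thm:B}
Let $m\geq1$ satisfy $C_m^\glob<C_m^\loc$, and put $C=C_{m-1}^\loc$. Then
\begin{align*}
\#X(\Q)&\leq\mu_p\cdot\prod_\ell n_\ell\cdot\bigl(C\cdot\#X(\F_p)+(g-1)C(C+1)\bigr)\\
&\leq\kappa_p\cdot\prod_\ell n_\ell\cdot\#X(\F_p)\cdot(4g-2)^m\cdot\prod_{i=1}^{m-1}(c_i^\loc+1).
\end{align*}
\end{theorema}

The second line is Betts's bound. For the full fundamental group it grows exponentially in $m^2$, whereas the first line grows only exponentially in $m$. We also recover the determinantal form of his theorem.

\begin{theorema}[Betts]\label{thm:C}
The Coleman functions of weight at most $m$ associated to $U$ form a space of dimension $C_m^\loc$. If $(f_i)$ is a basis and $(x_k)$ are rational points of one reduction type, then the matrix $(f_i(x_k))$ has rank at most $C_m^\glob$.
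\end{theorema}

\subsubsection*{Remarks}

1) We prove these statements for $S$-integral points on any hyperbolic curve, which is the full generality of \cite[Theorem~6.2.1]{Bet23}. See Theorem~\ref{thm:main}.

2) No result of \cite{Bet23} or \cite{BeD19} is used. The main external inputs are the comparison theory for path torsors (Theorem~\ref{thm:comparison}), the semisimplicity and weights of the Tate module of the Jacobian, Abhyankar's Lemma, and purity of the branch locus. The first two are inputs to \cite{Bet23} as well.

3) Betts's results on the structure of Selmer schemes are of independent interest. We bypass them and do not reprove them.

\subsection{Examples}

For $m=1$ the last factor in the first line of Theorem~\ref{thm:B} is $\#X(\F_p)+2g-2$, as in Coleman's bound. The next case is quadratic Chabauty.

\begin{example}
Suppose that the Jacobian has Mordell--Weil rank $g$ and rational N\'eron--Severi rank at least $2$. There is then a quotient with $V_1$ the Tate module and $V_2=\Q_p(1)$ \cite[\S3]{BD18}. Using Remark~\ref{rmk:rank} we may take $m=2$ and $C=g+1$, so
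\[
\#X(\Q)\leq\mu_p\cdot\prod_\ell n_\ell\cdot(g+1)\bigl(\#X(\F_p)+(g-1)(g+2)\bigr).
\]
The corresponding bound in \cite{Bet23} is $\kappa_p\cdot\prod_\ell n_\ell\cdot\#X(\F_p)\cdot(16g^3-12g+4)$.
\end{example}

\subsection{Outline of the method}

Theorems~\ref{thm:A} and~\ref{thm:C} amount to a bound on the rank of a matrix, so it is enough to consider a finite set $Z$ of points. The coordinates of the cocycles and paths attached to these points are functions on $Z$, and they generate a filtration $R_\bullet$ on the algebra $\Q_p^Z$. A linear form on $R_n$ which kills lower weights and products also kills every bracket in the Baker--Campbell--Hausdorff formula. It therefore turns the non-abelian cocycles into one ordinary cocycle, with class in $\HH^1_f(G_\Q,V_n)$, and this class determines the linear form. So $R_\bullet$ needs at most $\dim\HH^1_f(G_\Q,V_n)$ new generators in weight $n$, and counting monomials gives the rank bound.

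For Theorem~\ref{thm:B}, we use that a Coleman function satisfies a differential equation of some order $k$, whose Wronskian has $(2g-2)\binom k2$ zeroes. On a residue disc containing $z$ of them, Nakayama's Lemma gives a monic equation over $\Z_p[[t]]$ of order at most $k+z$. Strassmann's Theorem then counts the zeroes.

Several of these ideas have precedents. Brown \cite{Bro17} reads the Chabauty--Kim method as a source of linear relations between the values of iterated integrals at finitely many points; he works with motivic periods, and Betts credits him with versions of Theorems~\ref{thm:A} and~\ref{thm:C} without reduction types. Bounding the generators of a ring by mapping its tangent space to $\HH^1$ is familiar from deformation theory \cite{Maz89,BC09}. Counting zeroes through an integral differential operator is the strategy of \cite{BD19} and \cite{Bet23}. The degree of a Wronskian is used in a similar way in \cite{SV86,BB85}, and Lemma~\ref{lem:monic} is an integral form of the classical removal of apparent singularities (see \cite{CKS14}).

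\subsection*{Overview of sections}

In \S\ref{s:paths} we set up notation and describe paths locally at each prime. The filtration $R_\bullet$ is studied in \S\ref{s:filtration}. We describe the Coleman functions of bounded weight in \S\ref{s:coleman} and count their zeroes in \S\ref{s:zeroes}. The main theorem is deduced in \S\ref{s:effective}.

\section{Fundamental groups and paths}\label{s:paths}

\subsection{Setup}\label{ss:setup}

Let $X/\Q$ be a smooth projective geometrically connected curve of genus $g$ with Jacobian $J$, and let $D$ be a reduced divisor of degree $r$. Put $Y=X\setminus D$ and assume that $\chi:=2g+r-2\geq1$. Let $S$ be a set of $s$ primes. Let $\X/\Z_S$ be a regular model of $X$, let $\Dv$ be the closure of $D$, and put $\Y=\X\setminus\Dv$. Fix $b\in\Y(\Z_S)$ and a prime $p\notin S$ such that $\X$ is smooth and $\Dv$ is \'etale over $\Z_p$.

For $\ell\notin S$, let $(\X_\ell,\Dv_\ell)$ be the base change of $(\X,\Dv)$ to $\Z_\ell$. For $\ell\in S$, let it be the minimal regular normal crossings model of $(X,D)$ over $\Z_\ell$. Let $n_\ell$ be the number of irreducible components of the special fibre. By regularity, each $x\in\Y(\Z_S)$ reduces to a smooth $\F_\ell$-point $\bar x$ of this fibre. The \emph{reduction type of $x$ at $\ell$} is the component through $\bar x$ if $\bar x\notin\Dv_\ell$, and is the point $\bar x$ itself otherwise. The second case occurs only for $\ell\in S$. The \emph{reduction type} of $x$ is the collection of its types at all $\ell\neq p$, so the number of types is at most
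\[
\nu:=\prod_{\ell\in S}(n_\ell+r)\cdot\prod_{\ell\notin S}n_\ell.
\]

Let $U^\et$ be the $\Q_p$-pro-unipotent fundamental group of $Y_{\overline\Q}$ at $b$. Its weight filtration is defined as follows: $W_{-1}$ is the whole group, $W_{-2}$ is the kernel of the map to $H:=V_pJ$, and for $n\geq3$ the subgroup $W_{-n}$ is generated by the $[W_{-i},W_{i-n}]$ with $0<i<n$. Let $U$ be a $G_\Q$-equivariant quotient of $U^\et$, with the image filtration, and put $V_n=\gr^W_{-n}U$. The group $\HH^1_f(G_\Q,V_n)$ consists of the classes which are crystalline at $p$ and unramified at all $\ell\neq p$. We define $c_i^\loc$, $C_m^\loc$, $c_i^\glob$ and $C_m^\glob$ as in the introduction, except that now
\[
\sum_ic_i^\glob t^i=(1-t^2)^{-s}\prod_{n\geq1}(1-t^n)^{-\dim\HH^1_f(G_\Q,V_n)}.
\]

Fix $m\geq1$, and put $\Pi=U/W_{-m-1}U$ and $L=\Lie\Pi$. These are finite-dimensional. We write $P_x$ for the right $\Pi$-torsor of paths from $b$ to $x$. We will often use that Fontaine's functor $\D_\dR$ is an exact tensor functor on de Rham representations, and that it takes all morphisms to morphisms which are strict for the Hodge filtration $\Fil^\bullet$.

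\begin{lemma}\label{lem:weights}
For every $n\geq1$ the following hold.
\begin{enumerate}
\item $V_n^{G_\ell}=0$ for all $\ell\neq p$.
\item $V_n$ is crystalline at $p$, with $\D_\cris(V_n)^{\varphi=1}=0$ and $\Fil^1\D_\dR(V_n)=0$.
\item $\Fil^0\D_\dR(V_n)$ is spanned by $n$-fold brackets of elements of $\Fil^0\D_\dR(V_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graded Lie algebra $\bigoplus V_n$ is generated by the image of $H$ in degree $-1$ and the image of the inertia at the cusps, $H':=\Q_p(1)^{D(\overline\Q)}$, in degree $-2$. So iterated brackets give an equivariant surjection $T_n\to V_n$, where $T_n$ is the degree $-n$ part of the tensor algebra on $H\oplus H'$.

For (1) we argue as Betts does. The $G_\Q$-representation $H$ is semisimple \cite{Fal83}, and so is $H'$. In characteristic zero, tensor products of semisimple representations are semisimple, so $V_n$ is a direct summand of $T_n$. At $\ell$, the representations $H$ and $H'$ are pure of weights $-1$ and $-2$ in the weight--monodromy sense \cite[Exp.~IX]{SGA7}. Hence $T_n$ is pure of weight $-n$ \cite[1.6.9]{Del80}. The Frobenius weights on its inertia invariants are therefore at most $-n$, so $T_n^{G_\ell}=0$.

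At $p$, both $H$ and $H'$ are crystalline, with Frobenius weights $-1$ and $-2$. Moreover $\Fil^1\D_\dR(H)=0$ and $\Fil^0\D_\dR(H')=0$. So (2) holds for $T_n$, and $\Fil^0\D_\dR(T_n)=(\Fil^0\D_\dR(H))^{\otimes n}$. Both (2) and (3) follow by strictness.
\end{proof}

By (2) and \cite[Corollary~3.8.4]{BK90}, we have
\begin{equation}\label{eq:BK}
\dim\HH^1_f(G_p,V_n)=\dim\D_\dR(V_n)/\Fil^0.
\end{equation}

\subsection{Paths at $p$}

All de Rham objects are taken over $\Q_p$. Let $\MIC$ be the category of bundles on $X$ with a connection, logarithmic along $D$, which are iterated extensions of $(\O_X,\mathrm d)$. Restriction to $Y$ is an equivalence with the category of unipotent connections on $Y$, with exact inverse \cite[II.5]{Del70}. Let $U^\dR$ be the Tannaka group at $b$, with its weight filtration defined as above. Let $P_x^\dR$ and $P_x^\et$ be the full torsors of paths from $b$ to $x$. Let $\E^{(n)}\in\MIC$ correspond to the quotient of the enveloping algebra of $\Lie U^\dR$ by the $n$th power of the augmentation ideal. Its fibre at $x$ is dual to a subspace of $\O(P_x^\dR)$.

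The following theorem collects the standard foundations of the Chabauty--Kim method.

\begin{theorem}\label{thm:comparison}
Let $x\in\Y(\Z_p)$.
\begin{enumerate}
\item There is a unique Frobenius-fixed path $\gamma_x^\cris\in P_x^\dR(\Q_p)$. For $\V\in\MIC$ and $\sigma\in\V_b$, the map $x\mapsto\gamma_x^\cris\sigma$ is a flat analytic section of $\V$ on each residue disc.
\item The Hodge filtrations on the fibres $\E^{(n)}_x$ come from a filtration of $\E^{(n)}$ by subbundles on $X$, for which the augmentation $\Fil^0\E^{(n)}\to\O_X$ is surjective. The subscheme $\Fil^0P_x^\dR$ cut out by $\Fil^1\O(P_x^\dR)$ is a torsor under $\Fil^0U^\dR$, and its points give filtered isomorphisms $\E_b^{(n)}\cong\E_x^{(n)}$.
\item $\O(P_x^\et)$ is a union of crystalline representations, and there is an isomorphism $\D_\cris(\O(P_x^\et))\cong\O(P_x^\dR)$ of filtered $\varphi$-algebras. These isomorphisms respect the torsor structures and induce the usual comparison on $\HH^1$.
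\end{enumerate}
\end{theorem}

For (1) see \cite{Bes02}. For (2) see \cite[\S1]{Kim09}, together with \cite{HZ87} or \cite[Lemma~3.6]{Had11} for the extension across $D$. For (3) see \cite{Ols11} and \cite[\S2]{Kim09}, or \cite[\S7]{Had11} and \cite[\S5]{Fal07}.

Put $L^\dR=\D_\dR(L)$ and $\ff=\Fil^0L^\dR$. By (3), $\Pi^\dR:=\exp L^\dR$ is a quotient of $U^\dR$, compatibly with weights. Push out $P_x^\dR$ to $\Pi^\dR$. We call a $\Q_p$-point of this pushout a \emph{Hodge path} if it lies in the $\exp(\ff)$-orbit containing the image of $\Fil^0P_x^\dR(\Q_p)$. By (3) again, $\gamma_x^\cris$ is a $G_p$-fixed point of $P_x(\B_\cris^{\varphi=1})$, and a Hodge path $\gamma_x^H$ is a $G_p$-fixed point of $P_x(\B_\dR^+)$. We write
\[
j_x:=(\gamma_x^H)^{-1}\gamma_x^\cris\in\Pi^\dR(\Q_p)=\Pi(\B_\dR)^{G_p}.
\]
Changing the Hodge path multiplies $j_x$ on the left by an arbitrary element of $\exp(\ff)$.

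\subsection{Paths at $\ell\neq p$}

The next result refines a theorem of Kim and Tamagawa \cite{KT08}. Betts obtains an equivalent statement from \cite{BeD19} and a calculation on a punctured disc. We keep that calculation, and replace the rest by a specialisation argument on the given model.

\begin{proposition}\label{prop:local}
Let $\ell\neq p$, and let $Z\subseteq\Y(\Z_S)$ be a non-empty set of points with the same reduction type at $\ell$. Then there are paths $\delta_{x,\ell}\in P_x(\Q_p)$ and maps $v_\ell\colon Z\to\Z$, $N_\ell\colon G_\ell\to W_{-2}L$ and $\eta_\ell\colon G_\ell\to\Pi(\Q_p)$ such that
\[
\delta_{x,\ell}^{-1}\,\rho(\delta_{x,\ell})=\exp\bigl(v_\ell(x)N_\ell(\rho)\bigr)\,\eta_\ell(\rho)\qquad(x\in Z,\ \rho\in G_\ell).
\]
If $\ell\notin S$, then $v_\ell=0$.
\end{proposition}

\begin{proof}
Fix $x_0\in Z$ and $\delta\in P_{x_0}(\Q_p)$, and put $\eta_\ell(\rho)=\delta^{-1}\rho(\delta)$. Let $\Pi'=\delta\Pi\delta^{-1}$ be the corresponding quotient of the fundamental group at $x_0$. Its graded pieces are again the $V_n$. It suffices to find $\Pi'$-paths $\epsilon_x$ from $x_0$ to $x$, and a map $N'\colon G_\ell\to W_{-2}\Lie\Pi'$, with
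\[
\epsilon_x^{-1}\rho(\epsilon_x)=\exp\bigl(v_\ell(x)N'(\rho)\bigr).
\]
Indeed, we can then take $\delta_{x,\ell}=\epsilon_x\delta$ and $N_\ell=\delta^{-1}N'\delta$. Note that pro-$p$ \'etale paths give unipotent paths, equivariantly.
\smallskip

\noindent\emph{Case 1: the reduction type is a component.} We show that $\epsilon_x$ can be chosen $G_\ell$-fixed, so that we may take $v_\ell=0$. Remove from $\X_\ell\setminus\Dv_\ell$ the other components of the special fibre and the non-smooth points. What remains is a smooth $\Z_\ell$-scheme $\Y'$ with generic fibre $Y$, of which all $x\in Z$ are sections. Its special fibre is connected and has a rational point, so is geometrically connected.

A Galois \'etale cover of $Y_{\overline\Q_\ell}$ of degree $p^a$ is defined over a finite extension $K/\Q_\ell$, with uniformiser $\pi$ say. Since $\ell\neq p$, it is tamely ramified along the special fibre of $\Y'_{\O_K}$. By Abhyankar's Lemma it is unramified there once we adjoin $\pi^{1/p^a}$ to $K$. By purity, the normalisation of $\Y'$ in the cover is then finite \'etale \cite[X.3.6, X.3.1]{SGA1}. So the cover extends canonically to $\Y'_{\overline\Z_\ell}$. Its fibre over $x$ is identified with its fibre over $\bar x$, because $\overline\Z_\ell$ is strictly henselian. This gives a $G_\ell$-equivariant map from paths $\bar x_0\to\bar x$ in $\Y'_{\overline\F_\ell}$ to pro-$p$ paths $x_0\to x$ in $Y_{\overline\Q_\ell}$. The source is non-empty and the inertia group $I_\ell$ acts trivially on it. Hence there is an $I_\ell$-fixed path $\epsilon$ from $x_0$ to $x$.

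Let $\phi\in G_\ell$ lift Frobenius, and put $L_k=(W_{-k}\Lie\Pi')^{I_\ell}$. By Lemma~\ref{lem:weights}(1), $1-\phi$ is injective on $L_k$, hence bijective. If $\phi(\epsilon)=\epsilon\exp(a)$ with $a\in L_k$, choose $y\in L_k$ with $(1-\phi)y=a$. Replacing $\epsilon$ by $\epsilon\exp(y)$ puts the new $a$ in $L_{k+1}$. After at most $m$ steps, $\epsilon$ is fixed by $G_\ell$.
\smallskip

\noindent\emph{Case 2: the reduction type is a point of $\Dv_\ell$.} By the normal crossings condition, the completed local ring at this point is $\Z_\ell[[t]]$, with $t$ an equation for $\Dv_\ell$. Every $x\in Z$ factors through the equivariant map
\[
\Delta:=\Spec\bigl(\Z_\ell[[t]][1/t]\otimes_{\Z_\ell}\overline\Q_\ell\bigr)\to Y_{\overline\Q_\ell}.
\]
Apply Abhyankar's Lemma \cite[XIII.5.2--5.3]{SGA1} to the rings $\O_K[[t]]$ and the divisors $\pi t=0$. It shows that the connected Galois covers of $\Delta$ of $p$-power degree are those obtained by extracting a root of $t$. So the pro-$p$ fundamental group of $\Delta$ is $\Z_p(1)$, and the paths from $x_0$ to $x$ form the Kummer torsor of $t(x)/t(x_0)\in\Q_\ell^\times$.

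Let $v_\ell(x)$ be the valuation of this ratio, and let $\kappa$ be a Kummer cocycle of $\ell$. Units have trivial class in $\HH^1(G_\ell,\Q_p(1))$, since $\Z_\ell^\times$ has a $p$-divisible subgroup of finite index. So there is a unipotent path from $x_0$ to $x$ in $\Delta$ whose cocycle is exactly $v_\ell(x)\kappa$. Let $\epsilon_x$ be its image, and let $N'$ be the composite of $\kappa$ with $\Q_p(1)\to\Lie\Pi'$. The latter map lands in $W_{-2}$: a Galois $p$-cover of $X$ pulls back to a cover of $\Delta$ which is unramified at $t=0$, and so is trivial.
\end{proof}

\section{A weight filtration on a finite set of points}\label{s:filtration}

Let $Z\subseteq\Y(\Z_S)$ be a non-empty finite set of points of one reduction type, and let $\Lambda=\Q_p^Z$ be the algebra of functions on $Z$. The following proposition takes the place of the theory of filtered Selmer schemes.

\begin{proposition}\label{prop:filtration}
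There are Hodge paths $\gamma_x^H$ for $x\in Z$, and subspaces $\Q_p=R_0\subseteq R_1\subseteq\cdots$ of $\Lambda$ with $R_iR_k\subseteq R_{i+k}$, such that
\[
\dim R_m\leq C_m^\glob\qquad\text{and}\qquad(\log j_x)_{x\in Z}\in\sum_{k=1}^mR_k\otimes W_{-k}L^\dR.
\]
\end{proposition}

\subsection{Construction}

Choose a complement $\fc$ to $\ff$ in $L^\dR$ such that $W_{-k}=(W_{-k}\cap\ff)\oplus(W_{-k}\cap\fc)$ for all $k$. If $\log j_x\in\fc+a$ with $a\in W_{-k}\cap\ff$, then $\log(\exp(-a)j_x)\in\fc+W_{-k-1}$. So we can choose the Hodge paths so that $\log j_x\in\fc$ for all $x\in Z$.

Choose a prime $q\notin S\cup\{p\}$, and put $\gamma_x=\delta_{x,q}$, in the notation of Proposition~\ref{prop:local}. The \emph{basic families} are the following elements of $\Pi(\B_\dR)^Z$, where $\rho$ runs over $G_\Q$ and $\ell$ over the primes other than $p$:
\[
\xi(\rho)=\bigl(\gamma_x^{-1}\rho(\gamma_x)\bigr)_x,\qquad
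u_\ell=\bigl(\delta_{x,\ell}^{-1}\gamma_x\bigr)_x,\qquad
u_p=\bigl((\gamma_x^\cris)^{-1}\gamma_x\bigr)_x,\qquad
j=(j_x)_x.
\]
The first two have entries in $\Pi(\Q_p)$, and $u_p$ has entries in $\Pi(\B_\cris^{\varphi=1})$. We have $u_q=1$, and
\begin{align}
\xi(\rho\rho')&=\xi(\rho)\cdot\rho(\xi(\rho'))&&(\rho,\rho'\in G_\Q),\label{eq:cocycle}\\
\xi(\rho)&=u_\ell^{-1}\cdot\exp(v_\ell N_\ell(\rho))\cdot\eta_\ell(\rho)\cdot\rho(u_\ell)&&(\rho\in G_\ell,\ \ell\neq p),\label{eq:ell}\\
\xi(\rho)&=u_p^{-1}\cdot\rho(u_p)&&(\rho\in G_p),\label{eq:p}\\
j\cdot u_p&\in\Pi(\B_\dR^+)^Z.\label{eq:hodge}
\end{align}

For $k\geq1$, a \emph{coordinate of weight $k$} is a function $x\mapsto\psi(\log u_x)$ on $Z$, where $u$ is a basic family and $\psi\colon\B_\dR\otimes L\to\Q_p$ is a $\Q_p$-linear map, not necessarily continuous, killing $\B_\dR\otimes W_{-k-1}L$. Give weight $2$ to the functions $v_\ell$ for $\ell\in S$. Define $R_n$ to be the span of all products of coordinates and $v_\ell$'s of total weight at most $n$, including the empty product. Then
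\[
\fg:=\sum_{k=1}^mR_k\otimes W_{-k}L
\]
is a $G_\Q$-stable Lie subalgebra of $\Lambda\otimes L$. It defines a unipotent subgroup $\mathcal G\subseteq\Pi^Z$ over $\Q_p$.

Every basic family lies in $\mathcal G(\B_\dR)$. To see this, expand its logarithm using a basis of $\B_\dR$ and a basis of $L$ adapted to $W$: the coefficient of a basis vector of weight $-k$ is a coordinate of weight $k$. The constant families and the families $\exp(v_\ell N_\ell(\rho))$ also lie in $\mathcal G$. Since $\mathcal G(\B_\dR)\cap\Pi(B)^Z=\mathcal G(B)$ for every subalgebra $B\subseteq\B_\dR$, each of \eqref{eq:cocycle}--\eqref{eq:hodge} holds in $\mathcal G$, over the indicated ring. Finally, $\log j$ lies in $(\B_\dR\otimes\fg)^{G_p}=\sum_kR_k\otimes W_{-k}L^\dR$, which is the second assertion of Proposition~\ref{prop:filtration}.

\subsection{Counting generators}

For $1\leq n\leq m$, let $R_n'\subseteq R_n$ be spanned by $R_{n-1}$, by the products $R_iR_{n-i}$ with $0<i<n$, and, if $n\geq2$, by the $v_\ell$.

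\begin{lemma}\label{lem:key}
There is a linear injection $(R_n/R_n')^*\hookrightarrow\HH^1_f(G_\Q,V_n)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear form on $\Lambda$ killing $R_n'$, and consider the equivariant map
\[
\lambda\otimes\mathrm{pr}\colon\fg\to L/W_{-n-1}L.
\]
It kills $R_k\otimes W_{-k}L$ unless $k=n$. So it takes values in $V_n$ and depends only on $\lambda|_{R_n}$. It also kills the bracket of $R_i\otimes W_{-i}L$ with $R_k\otimes W_{-k}L$: if $i+k>n$ this is because of $\mathrm{pr}$, and if $i+k\leq n$ it is because $R_iR_k\subseteq R_n'$. Hence it defines an equivariant homomorphism of algebraic groups
\[
\lambda_*\colon\mathcal G\to V_n,
\]
which kills the constant families and the families $\exp(v_\ell N_\ell(\rho))$.

Apply $\lambda_*$ to \eqref{eq:cocycle}--\eqref{eq:p}. We find that $\xi_\lambda:=\lambda_*\circ\xi$ is a continuous cocycle $G_\Q\to V_n$, and that for every prime $\ell$, including $p$,
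\begin{equation}\label{eq:linear}
\xi_\lambda(\rho)=(\rho-1)\lambda_*(u_\ell)\qquad(\rho\in G_\ell).
\end{equation}
So the class of $\xi_\lambda$ is crystalline at $p$ and trivial at each $\ell\neq p$. Thus $\lambda\mapsto[\xi_\lambda]$ is a linear map $(R_n/R_n')^*\to\HH^1_f(G_\Q,V_n)$.

Suppose that $\xi_\lambda$ is the coboundary of $y\in V_n$. It vanishes on $G_q$ because $u_q=1$. Hence $y\in V_n^{G_q}=0$, and $\xi_\lambda=0$. Now \eqref{eq:linear} and Lemma~\ref{lem:weights} give
\[
\lambda_*(u_\ell)\in V_n^{G_\ell}=0\quad(\ell\neq p),\qquad\lambda_*(u_p)\in\D_\cris(V_n)^{\varphi=1}=0.
\]
By \eqref{eq:hodge}, $\lambda_*(j)=\lambda_*(ju_p)$ lies in $(\B_\dR^+\otimes V_n)^{G_p}=\Fil^0\D_\dR(V_n)$. By strictness it is in the image of $\ff$ in $L^\dR/W_{-n-1}$. It is also in the image of $\fc$, since every $\log j_x$ lies in $\fc$. These two images meet in $0$, so $\lambda_*(j)=0$.

Thus $\lambda_*$ kills every basic family $u$. For a coordinate of weight at most $n$, we get $\lambda(\psi\circ\log u)=\psi(\lambda_*(u))=0$. These coordinates span $R_n/R_n'$, so $\lambda|_{R_n}=0$.
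\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filtration}]
It remains to bound $\dim R_m$. For each $n\leq m$, choose at most $\dim\HH^1_f(G_\Q,V_n)$ elements spanning $R_n$ modulo $R_n'$, and give them weight $n$. By induction on $n$, the space $R_n$ is spanned by the monomials of weight at most $n$ in these elements and the $s$ functions $v_\ell$. There are at most $c_i^\glob$ monomials of weight $i$.
\end{proof}

\begin{remark}\label{rmk:rank}
For $n=1$, the class $[\xi_\lambda]$ is a linear combination of the Kummer classes of the points $x-b\in J(\Q)$. So the exponent $\dim\HH^1_f(G_\Q,V_1)$ may be replaced throughout by $\rk J(\Q)$. This recovers the refinement which \cite{Bet23} takes from \cite{BD18}.
\end{remark}

\section{Coleman algebraic functions}\label{s:coleman}

The definitions in this section are Betts's, following Besser \cite{Bes02}. Proposition~\ref{prop:coleman} is a linear version of the description of these functions in \cite[\S4.2]{Bet23}.

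\begin{definition}
Let $\V\in\MIC$, let $\sigma\in\V_b$, and let $\tau\colon\V\to\O_X$ be $\O_X$-linear. The \emph{Coleman algebraic function} defined by $(\V,\sigma,\tau)$ is
\[
f\colon\Y(\Z_p)\to\Q_p,\qquad f(x)=\tau_x(\gamma_x^\cris\sigma).
\]
It has \emph{weight at most $m$} if $\V$ can be chosen with a filtration $0=\V_{-1}\subseteq\dots\subseteq\V_m=\V$ by subobjects such that each $\V_i/\V_{i-1}$ is trivial and the connection on each $\V_i/\V_{i-2}$ has no poles. It is \emph{associated to $U$} if $\V$ can be chosen so that $U^\dR$ acts on $\V_b$ through $\D_\dR(U)$. We write $\cA_m$ for the space of functions with both properties.
\end{definition}

When $D=\emptyset$, the Coleman algebraic functions are exactly Besser's Coleman functions, by GAGA.

Given $(\V,\tau)$, let $\cF\subseteq\V^\vee$ be the subbundle spanned at the generic point by $\tau$ and its iterated derivatives. It is stable under the connection. A subconnection of a unipotent connection on $Y$ is unipotent, and the extension from $Y$ to $X$ is exact. Hence $\cF$ and its annihilator $\cF^\perp\subseteq\V$ belong to $\MIC$. In particular, $\deg\cF=0$.

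\begin{lemma}\label{lem:identity}
If $\sigma\in\cF_b^\perp$, then $f=0$. If $\sigma\notin\cF_b^\perp$, then the Taylor series of $f$ at every point of $\Y(\Z_p)$ is non-zero.
\end{lemma}

\begin{proof}
Paths respect the subobject $\cF^\perp$, and $\tau$ kills it. This gives the first claim. The derivatives of $f$ are obtained by pairing the derivatives of $\tau$ with the flat section $\gamma^\cris\sigma$. So if the Taylor series at $x$ is zero, this section is formally orthogonal to $\cF$ at $x$. Then $\gamma_x^\cris\sigma\in\cF_x^\perp$, and so $\sigma\in\cF_b^\perp$.
\end{proof}

In particular, a triple defining the zero function is equivalent to zero in the sense of \cite{Bet23}, so nothing is lost by working with functions rather than classes of triples.

\subsection{The universal connection}

Filter the enveloping algebra of $L^\dR$ multiplicatively by $W$, and let $A$ be its quotient by $W_{-m-1}$. We regard $\Pi^\dR(\Q_p)$ as a subgroup of $A^\times$. Let $\E\in\MIC$ correspond to $A$ with the left action. Right multiplication gives an action of $A$ on $\E$ which commutes with all paths.

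Put $M=A/\ff A$. Take a basis of $L^\dR$ adapted to $W$ which begins with a basis of $\ff$. By the Poincar\'e--Birkhoff--Witt Theorem, the ordered monomials of weight at most $m$ in the remaining basis vectors form a basis of $M$. Together with \eqref{eq:BK}, this gives
\begin{equation}\label{eq:PBW}
\gr^WM=\gr^WA/(\gr^W\ff\cdot\gr^WA),\qquad\dim\gr^W_{-n}M=c_n^\loc\quad(0\leq n\leq m).
\end{equation}

\begin{lemma}\label{lem:universal}
Sending $\tau$ to the function defined by $(\E,1,\tau)$ gives an isomorphism $\Hom_{\O_X}(\E,\O_X)\cong\cA_m$.
\end{lemma}

\begin{proof}
A two-step quotient $\V_i/\V_{i-2}$ with trivial graded pieces has no poles if and only if $W_{-2}U^\dR$ acts trivially on its fibre. So the filtration $W$ on $\E$ shows that these functions lie in $\cA_m$. If one of them is zero, then the left ideal $\cF_b^\perp$ contains $1$, so $\tau=0$.

Conversely, let $f\in\cA_m$. It is defined by a triple $(\V,\sigma,\tau)$ of weight at most $m$, and by a triple $(\V',\sigma',\tau')$ associated to $U$. Let $a$ belong to the completed enveloping algebra of $\Lie U^\dR$. Lemma~\ref{lem:identity}, applied to the difference of the two triples, shows that $a\sigma$ and $a\sigma'$ again define the same function. After dividing $\V$ and $\V'$ by their subobjects $\cF^\perp$, the vectors $\sigma$ and $\sigma'$ therefore have the same annihilator.

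Now $W_{-k}\Lie U^\dR$ lowers the filtration of $\V_b$ by $k$ steps. This holds for $k=1,2$ by assumption, and for larger $k$ by taking brackets. So the common annihilator contains $W_{-m-1}$ of the enveloping algebra, as well as the ideal defining $\D_\dR(U)$. Hence $1\mapsto\sigma$ defines a morphism $\E\to\V$, and we compose it with $\tau$.
\end{proof}

\begin{proposition}\label{prop:coleman}
For $\alpha\in M^*$, put $f_\alpha(x)=\alpha(j_x)$. This is independent of the Hodge path, and $\alpha\mapsto f_\alpha$ is an isomorphism $M^*\cong\cA_m$. In particular, $\dim\cA_m=C_m^\loc$.
\end{proposition}

\begin{proof}
\emph{Step 1: the map is an injection into $\cA_m$.} We construct an $\O_X$-linear map $\theta\colon\E\to\O_X\otimes M$ such that
\begin{equation}\label{eq:theta}
\theta_x(\gamma_x^Ha)=a\bmod\ff A
\end{equation}
for all $x\in\Y(\Z_p)$, all Hodge paths $\gamma_x^H$ and all $a\in A$. Then $f_\alpha$ is defined by $(\E,1,\alpha\circ\theta)$. Since $\theta_b$ is surjective, Lemma~\ref{lem:universal} shows that $f_\alpha\neq0$ for $\alpha\neq0$.

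The algebra $A$ is a quotient of $\bigoplus_{i\leq m}(L^\dR)^{\otimes i}$, and $\Fil^1L^\dR=0$. By strictness, $\Fil^0A$ is the subalgebra generated by $\ff$. By Theorem~\ref{thm:comparison}(2), Zariski-locally on $X$ there is a section of $\Fil^0\E^{(m+1)}$ with augmentation $1$. Let $h$ be its image in $\E$. Then $h(x)=\gamma_x^Ha_x$ with $a_x\in1+\ff A$.

The map $\O_X\otimes A\to\E$ given by $a\mapsto ha$ is an isomorphism where it is defined, since it is one on $\gr^W$. So we can set $\theta(ha)=a\bmod\ff A$ there. As $a_x^{-1}\in1+\ff A$, we get
\[
\theta_x(\gamma_x^Ha)=\theta_x\bigl(h(x)a_x^{-1}a\bigr)=a\bmod\ff A.
\]
This determines $\theta$ on the Zariski-dense set $\Y(\Z_p)$, so the local definitions glue.
\smallskip

\noindent\emph{Step 2: $\dim\Hom_{\O_X}(\E,\O_X)\leq\dim M$.} Suppose that $\tau$ kills $W_{-n-1}\E$, where $0\leq n\leq m$. Since $X$ is proper, $\tau$ restricts on the trivial bundle $\gr^W_{-n}\E$ to a constant linear form $\bar\tau$ on $\gr^W_{-n}A$. By \eqref{eq:PBW}, it suffices to show that $\bar\tau$ kills the degree $-n$ part of $\gr^W\ff\cdot\gr^WA$. We may assume that $n\geq1$. By Lemma~\ref{lem:weights}(3), this part is $\Fil^0\D_\dR(V_1)\cdot\gr^W_{1-n}A$.

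Let $a\in\gr^W_{1-n}A$. Pull back the extension $W_{1-n}\E/W_{-n-1}\E$ along $a$ and push it out along $\bar\tau$. The result is an extension of $\O_X$ by $\O_X$ with a connection without poles. Its class in $\HH^1_\dR(X)$, viewed as a linear form on $\D_\dR(H)=\HH^1_\dR(X)^*$, is $y\mapsto\pm\bar\tau(ya)$. The map $\tau$ splits the underlying extension of bundles, so the class lies in $\HH^0(X,\Omega^1_X)$. It therefore kills $\Fil^0\D_\dR(H)$, which surjects onto $\Fil^0\D_\dR(V_1)$.
\end{proof}

\begin{corollary}\label{cor:rank}
Every $f\in\cA_m$ is defined by a triple with $\rk\cF\leq C_{m-1}^\loc+1$.
\end{corollary}

\begin{proof}
Write $f=f_\alpha$ and use the triple $(\E,1,\alpha\circ\theta)$. By Lemma~\ref{lem:identity} and \eqref{eq:theta}, $\rk\cF$ is the dimension of the space of functions $x\mapsto\alpha(j_xa)$ with $a\in A=\Q_p\oplus W_{-1}A$. For $a\in W_{-1}A$, the form $y\mapsto\alpha(ya)$ factors through $M/W_{-m}M$, which has dimension $C_{m-1}^\loc$.
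\end{proof}

\section{Bounding zeroes}\label{s:zeroes}

\begin{theorem}\label{thm:zeroes}
Let $f\neq0$ be defined by $(\V,\sigma,\tau)$, and put $k=\rk\cF$. Then the number of zeroes of $f$ on $\Y(\Z_p)$ is at most
\[
\mu_p\cdot\left((k-1)\cdot\#\Y(\F_p)+\chi\binom k2\right).
\]
\end{theorem}

We use the following fact twice. If a $k$-dimensional differential module over a differential field is spanned by $\tau,\partial\tau,\partial^2\tau,\dots$, then the first $k$ of these form a basis. Indeed, once one of them lies in the span of its predecessors, that span is $\partial$-stable.

Let $\omega$ be a non-zero rational differential on $X$, and let $\partial$ be covariant differentiation along the dual vector field. The \emph{Wronskian}
\[
w=(\tau\wedge\partial\tau\wedge\dots\wedge\partial^{k-1}\tau)\otimes\omega^{\otimes\binom k2}
\]
is non-zero by this fact. It is independent of $\omega$, because rescaling $\omega$ transforms the $\partial^i\tau$ by a triangular matrix whose determinant cancels the change in the second factor. Taking $\omega$ to be a local generator of $\Omega^1_X(D)$ shows that $w$ is a global section of $\det\cF\otimes\Omega^1_X(D)^{\otimes\binom k2}$. Since $\deg\cF=0$, it has exactly $\chi\binom k2$ zeroes over $\overline\Q_p$, counted with multiplicity.

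Now fix $x\in\Y(\Z_p)$. Choose a local parameter $t$ vanishing at $x$ which identifies the completed local ring of $\Y$ at $\bar x$ with $O:=\Z_p[[t]]$, and take $\omega=\mathrm dt$. Let $z$ be the number of zeroes of $w$ in the residue disc $|t|<1$.

\begin{lemma}\label{lem:monic}
For some $N\leq k+z$, every $\partial^i\tau$ lies in the $O$-span of $\tau,\dots,\partial^{N-1}\tau$.
\end{lemma}

\begin{proof}
Let $F$ be the pullback of $\cF$ to the principal ideal domain $O[1/p]$. Let $Q_n\subseteq F$ be the $O$-span of the $\partial^i\tau$ with $i<n$, and put $Q=\bigcup_nQ_n$.

By unipotence, $F$ has a basis in which the matrix of $\partial$ is strictly triangular. After rescaling the basis by powers of $p$, the matrix has entries in $O$ and $\tau$ has coordinates in $O$. So $Q$ lies in a finite free $O$-module. Hence $Q$ is finitely generated and torsion-free, of rank $k$.

We claim that $Q/Q_k$ has no $p$-torsion. The localisation $Q_{(p)}$ is free of rank $k$ over the discrete valuation ring $O_{(p)}$. So $Q_{(p)}/p$ is a $k$-dimensional differential module over $\F_p((t))$, spanned by the $\partial^i\tau$, and $\tau,\dots,\partial^{k-1}\tau$ is a basis of it. Therefore, if $py=\sum_{i<k}a_i\partial^i\tau$ with $y\in Q$ and $a_i\in O$, then $p$ divides every $a_i$, and $y\in Q_k$. This proves the claim.

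Hence $Q/Q_k$ embeds in $F/Q_k[1/p]$. The determinant of $Q_k[1/p]\to F$ is $w$, so this quotient has dimension $z$ over $\Q_p$, by Weierstrass preparation. We obtain a relation
\[
\sum_{i=k}^{k+z}b_i\,\partial^i\tau\in Q_k
\]
with $b_i\in\Z_p$ not all divisible by $p$. Let $N$ be the largest index such that $b_N$ is a unit. Then $\partial^N\tau\in Q_N+pQ$. So $Q_N+pQ$ is $\partial$-stable and contains $\tau$, and must be all of $Q$. Nakayama's Lemma gives $Q=Q_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeroes}]
Write $f=\sum_ia_it^i/i!$ on the residue disc of $x$. Pair the relations of Lemma~\ref{lem:monic} with the flat section $\gamma^\cris\sigma$ and set $t=0$. This shows that every $a_i$ lies in the $\Z_p$-span of $a_0,\dots,a_{N-1}$. By Lemma~\ref{lem:identity} the $a_i$ are not all zero. After scaling $f$, we may assume that all $a_i$ lie in $\Z_p$ and that $a_{i_0}$ is a unit for some $i_0\leq k-1+z$.

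Put $e=1$ for odd $p$ and $e=2$ for $p=2$, and substitute $t=p^eT$. The coefficient of $T^i$ has valuation at least $(e-\frac1{p-1})i$, while that of $T^{i_0}$ has valuation at most $ei_0$. By Strassmann's Theorem, the number of zeroes with $T\in\Z_p$ is at most the last index at which the valuation is minimal. It is therefore at most
\[
\frac e{e-\frac1{p-1}}\,(k-1+z).
\]
The $\Z_p$-points of a residue disc are covered by $p^{e-1}$ such discs, so they include at most $\mu_p(k-1+z)$ zeroes. Now sum over $\Y(\F_p)$, using $\sum z\leq\chi\binom k2$.
\end{proof}

\section{Effective Chabauty--Kim}\label{s:effective}

We keep the notation of \S\ref{ss:setup}. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are obtained from Proposition~\ref{prop:coleman} and the next theorem by taking $D=\emptyset$, $S=\emptyset$ and $\X$ the minimal regular model.

\begin{theorem}\label{thm:main}
Let $m\geq1$, and put $C=C_{m-1}^\loc$. In parts \textup{(A)} and \textup{(B)}, assume that $C_m^\glob<C_m^\loc$.
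\begin{enumerate}
\item[(A)] For each reduction type, there is a non-zero Coleman algebraic function of weight at most $m$, associated to $U$, which vanishes at all $S$-integral points of that type.
\item[(B)] We have
\begin{align*}
\#\Y(\Z_S)&\leq\mu_p\cdot\nu\cdot\left(C\cdot\#\Y(\F_p)+\chi\binom{C+1}2\right)\\
&\leq\kappa_p\cdot\nu\cdot\#\Y(\F_p)\cdot(4g+2r-2)^m\cdot\prod_{i=1}^{m-1}(c_i^\loc+1).
\end{align*}
\item[(C)] If $f_1,\dots,f_{C_m^\loc}$ is a basis of $\cA_m$ and $(x_k)$ are $S$-integral points of one reduction type, then all minors of $(f_i(x_k))$ of size $C_m^\glob+1$ vanish.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be a non-empty finite set of points of one reduction type, and apply Proposition~\ref{prop:filtration}. The subalgebra $\sum_{k=0}^mR_k\otimes W_{-k}A$ of $\Lambda\otimes A$ contains $\log j$, and hence contains $j$. So $f_\alpha|_Z\in R_m$ for every $\alpha\in M^*$. By Proposition~\ref{prop:coleman}, the restriction map $\cA_m\to\Q_p^Z$ has rank at most $C_m^\glob$. This proves (C).

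The kernel of this map has dimension at least $C_m^\loc-C_m^\glob>0$. Choose $Z$ so that the dimension of the kernel is as small as possible. Adding a point to $Z$ cannot shrink the kernel, so its elements vanish at every point of the given type. This proves (A); for a type with no points, take the constant function $1$.

There are at most $\nu$ reduction types. So the first inequality in (B) follows from (A), Corollary~\ref{cor:rank} and Theorem~\ref{thm:zeroes}.

For the second, note that $\mu_p\leq\kappa_p$ and $\#\Y(\F_p)\geq1$. Hence the first bound is at most $\kappa_p\cdot\nu\cdot\#\Y(\F_p)\cdot(\chi+1)C^2$. We estimate the two factors of $C$ separately. On the one hand,
\[
C=1+c_1^\loc+\dots+c_{m-1}^\loc\leq\prod_{i=1}^{m-1}(c_i^\loc+1).
\]
On the other hand, $L^\dR$ is generated by $2g+r=\chi+2$ elements, and $M/W_{-m}M$ is spanned by the words of length less than $m$ in these. Thus $C\leq(\chi+3)^{m-1}$. Since $\chi\geq1$, we get $(\chi+1)C\leq(2\chi+2)^m=(4g+2r-2)^m$, as required.
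\end{proof}

\begin{thebibliography}{BeD19}

\bibitem[BB85]{BB85} D.~Bertrand and F.~Beukers, \emph{\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{18} (1985).

\bibitem[BC09]{BC09} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[BCL22]{BCL22} L.~A. Betts, D.~Corwin and M.~Leonhardt, \emph{Bounds on the Chabauty--Kim locus of hyperbolic curves}, arXiv:2206.11085.

\bibitem[BD18]{BD18} J.~S. Balakrishnan and N.~Dogra, \emph{Quadratic Chabauty and rational points, I: $p$-adic heights}, Duke Math. J. \textbf{167} (2018).

\bibitem[BD19]{BD19} J.~S. Balakrishnan and N.~Dogra, \emph{An effective Chabauty--Kim theorem}, Compos. Math. \textbf{155} (2019).

\bibitem[BeD19]{BeD19} L.~A. Betts and N.~Dogra, \emph{The local theory of unipotent Kummer maps and refined Selmer schemes}, arXiv:1909.05734.

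\bibitem[Bes02]{Bes02} A.~Besser, \emph{Coleman integration using the Tannakian formalism}, Math. Ann. \textbf{322} (2002).

\bibitem[Bet23]{Bet23} L.~A. Betts, \emph{Weight filtrations on Selmer schemes and the effective Chabauty--Kim method}, Compos. Math. \textbf{159} (2023), 1531--1605; arXiv:2106.01218.

\bibitem[BK90]{BK90} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[Bro17]{Bro17} F.~Brown, \emph{Integral points on curves, the unit equation, and motivic periods}, arXiv:1704.00555.

\bibitem[CKS14]{CKS14} S.~Chen, M.~Kauers and M.~F. Singer, \emph{Desingularization of Ore operators}, arXiv:1408.5512.

\bibitem[Col85]{Col85} R.~F. Coleman, \emph{Effective Chabauty}, Duke Math. J. \textbf{52} (1985).

\bibitem[Del70]{Del70} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

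\bibitem[Del80]{Del80} P.~Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[Fal83]{Fal83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem[Fal07]{Fal07} G.~Faltings, \emph{Mathematics around Kim's new proof of Siegel's theorem}, Diophantine Geometry, Edizioni della Normale, 2007.

\bibitem[Had11]{Had11} M.~Hadian, \emph{Motivic fundamental groups and integral points}, Duke Math. J. \textbf{160} (2011).

\bibitem[HZ87]{HZ87} R.~Hain and S.~Zucker, \emph{Unipotent variations of mixed Hodge structure}, Invent. Math. \textbf{88} (1987).

\bibitem[Kim09]{Kim09} M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 89--133.

\bibitem[KT08]{KT08} M.~Kim and A.~Tamagawa, \emph{The $l$-component of the unipotent Albanese map}, Math. Ann. \textbf{340} (2008).

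\bibitem[Maz89]{Maz89} B.~Mazur, \emph{Deforming Galois representations}, Galois Groups over $\Q$, Springer, 1989.

\bibitem[Ols11]{Ols11} M.~Olsson, \emph{Towards non-abelian $p$-adic Hodge theory in the good reduction case}, Mem. Amer. Math. Soc. \textbf{210} (2011).

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique, I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[SV86]{SV86} K.-O. St\"ohr and J.~F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. \textbf{52} (1986).

\end{thebibliography}

\end{document}
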